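\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Equalizers of infinite families of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldstein and Turner proved that two homomorphisms of free groups of finite
rank, one of them injective, agree on a finitely generated subgroup. We prove
the same for an arbitrary set of homomorphisms with an injective member, and
we bound the rank by the rank for a finite subset. More generally, every
intersection of finitely generated equalizers is finitely generated. For free
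monoids we prove that every intersection of regular equality sets is regular.
The proofs use algebraic geometry over a free group.
\end{abstract}

\maketitle

\centerline{INTRODUCTION}

\subsection{}
Let $G$ be a free group of finite rank and $S$ a set of homomorphisms from $G$
to a free group. The \emph{equalizer} $\Eq(S)$ is the subgroup of elements on
which all members of $S$ agree. Fixed subgroups of endomorphisms are a special
case. The same construction for free monoids gives the \emph{equality sets} of
formal language theory, that is, the sets of solutions of the Post
correspondence problem.

Goldstein and Turner \cite{GT} proved that $\Eq(f,g)$ is finitely generated if
$f$ is injective. Howson's theorem \cite{Ho} extends this to finite sets $S$
with an injective member. It does not apply to infinite sets. An infinite
intersection of finitely generated subgroups may have infinite rank, as the
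commutator subgroup shows.

Stallings \cite{St} asked for a bound on the rank of $\Eq(f,g)$, and Ciobanu
and Logan \cite{CL} took up this question for arbitrary sets $S$. For infinite
$S$ even finite generation was known, as far as we are aware, only in special
cases. These include fixed subgroups of families of endomorphisms (Dicks and
Ventura \cite{DV}, Bergman \cite{Be}, see also \cite{MV}), sets of immersions
\cite{CL}, and groups $G$ of rank two (Logan \cite{Lo}). For free monoids,
\cite{CL} treats arbitrary sets of marked morphisms.

\subsection{}
We consider two questions.
\begin{enumerate}
\item[1)] Is $\Eq(S)$ finitely generated for every set $S$ with an injective
member?
\item[2)] Is an arbitrary intersection of regular equality sets a regular
language?
\end{enumerate}
Both answers are positive. For groups the result is as follows.

\emph{In a free group of finite rank, every intersection of finitely generated
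equalizers is finitely generated. If $S$ has an injective member, then there
is a finite subset $S_0\subset S$ with}
$$\rk\Eq(S)\le\rk\Eq(S_0)<\infty.$$

Thus any bound on the rank which holds for the finite subsets of $S$ containing
the injective member holds for $S$ itself. The result for monoids needs no
injectivity.

\emph{Over a fixed finite alphabet, every intersection of regular equality
sets is regular.}

In particular, the words on which an arbitrary set of morphisms of bounded
delay agree form a regular language, even if the delays have no common bound.

\subsection{}
We regard a family of homomorphisms as a set of points in an affine space over
a free group. Since a free group is geometrically noetherian, this set is a
finite union of irreducible ones. An irreducible family can be replaced by a
single pair of homomorphisms with values in a limit group. We then compare this
pair with finitely many members of the family. The arguments are short, but
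they rest on deep theorems about limit groups, due to Kharlampovich and
Myasnikov \cite{KM} and to Dahmani \cite{Da}.

We do not prove that $\Eq(S)$ \emph{equals} the equalizer of a finite subset
of $S$. We also make no claim about a bound in terms of $\rk G$ alone.

\subsection{}
Section 1 contains the definitions and the reduction to one pair of
homomorphisms. Section 2 collects what is needed about limit groups. Groups
are treated in Section 3 and monoids in Section 4. The last section gives
examples and states the questions that remain.

\section{Basic definitions}

\subsection{Points and closed normal subgroups}

We use the language of \cite{BMR} and \cite{Pl}. Throughout, $F$ is the free
group with basis $a,b$. Every free group of at most countable rank embeds in
$F$, and an embedding of the target does not change an equalizer.

Let $W$ be a free group of finite rank. The elements of $\Hom(W,F)$ are called
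\emph{points}. For a set of points $A$ put
$$A'=\bigcap_{\mu\in A}\Ker\mu,\qquad L(A)=W/A'.$$
Normal subgroups of the form $A'$ are called \emph{closed}. Every $\mu\in A$
induces a homomorphism $r_\mu:L(A)\to F$.

The group $F$ is geometrically (equationally) noetherian: every system of
equations in finitely many unknowns is equivalent over $F$ to a finite
subsystem \cite{Br,Gu}. Equivalently, closed normal subgroups of $W$ satisfy
the ascending chain condition \cite[Proposition 5]{Pl}.

\subsection{Irreducible sets}

\begin{defn}
A nonempty set of points $A$ is \emph{irreducible} if for any
$u_1,\dots,u_m\in W\setminus A'$ there is $\mu\in A$ with $\mu(u_i)\ne1$ for
all $i$.
\end{defn}

The set $A$ need not be algebraic. If $A$ is irreducible, then $L(A)$ is
finitely generated and fully residually free, that is, a \emph{limit group}.
The next statement is the usual decomposition into components \cite{BMR}.

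\begin{prop}\label{dec}
Every nonempty set of points is a finite union of irreducible sets.
\end{prop}

\begin{proof}
Otherwise choose a counterexample $A$ with $A'$ maximal. It is not irreducible,
so there are $u_1,\dots,u_m\notin A'$ such that $A$ is the union of the sets
$A_i=\{\mu\in A\mid\mu(u_i)=1\}$. Each $A_i'$ contains $A'$ and $u_i$. By
maximality, each nonempty $A_i$ is a finite union of irreducible sets. Hence so
is $A$, a contradiction.
\end{proof}

\subsection{The generic pair}

Let $G$ be the free group with a finite basis $X$. A pair $(f,g)$ of
homomorphisms $G\to F$ is a point of $\Hom(G*G,F)$. For a set $A$ of pairs put
$$\Eq(A)=\bigcap_{(f,g)\in A}\Eq(f,g).$$
The two factors of $G*G$ give homomorphisms $\eta,\theta:G\to L(A)$, whose
images generate $L(A)$. We call $(\eta,\theta)$ the \emph{generic pair} of $A$.
By the definition of $A'$,
\begin{equation}\label{gen}
\Eq(A)=\Eq(\eta,\theta),\qquad
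r_\mu\eta=f,\quad r_\mu\theta=g\quad\text{for }\mu=(f,g)\in A.
\end{equation}

\section{Limit groups}

\subsection{Known results}

We use the following three theorems.

\medskip\noindent
\textbf{(A)} (Dahmani \cite{Da}.) \emph{In a limit group the intersection of
two finitely generated subgroups is finitely generated.}

\medskip\noindent
\textbf{(B)} (Kharlampovich and Myasnikov \cite{KM}.) \emph{Let $L$ be a
finitely generated group containing $F$. Suppose that for every finite set of
nontrivial elements of $L$ some retraction $L\to F$ kills none of them. Then
$L$ embeds, identically on $F$, in the last term of a chain
$$F=G_0<G_1<\dots<G_m,\qquad G_{i+1}=G_i*_{C_i}(C_i\times\mathbb Z),$$
where each $C_i$ is an abelian subgroup of $G_i$.}

\medskip
A limit group is hyperbolic relative to finitely many free abelian subgroups
of finite rank \cite{Da,Al}. Quasigeodesics in a relatively hyperbolic group
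have the relative fellow traveller property (Hruska and Kleiner
\cite[Section 4]{HK}; see also Dru\c tu and Sapir \cite[Theorem 1.12]{DS}).
Together these facts give the third theorem. Here an edge path is
\emph{$K$-quasigeodesic} if the ends of each subpath with $n$ edges are at
distance at least $n/K$.

\medskip\noindent
\textbf{(C)} \emph{A limit group $L$ has free abelian subgroups
$P_1,\dots,P_s$ of finite rank, $s\ge0$, with the following property. For every
finite generating set and every $K\ge1$ there is $D\ge1$ such that any two
$K$-quasigeodesic paths $\alpha,\beta$ in the Cayley graph, with the same
initial vertex and the same terminal vertex, can be cut into consecutive
subpaths
$$\alpha=\alpha_0\alpha_1\cdots\alpha_{2k},\qquad
\beta=\beta_0\beta_1\cdots\beta_{2k},$$
possibly of length zero, so that}
\begin{enumerate}
\item[1)] \emph{for even $i$, the vertex sets of $\alpha_i$ and $\beta_i$ are
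at Hausdorff distance at most $D$;}
\item[2)] \emph{for odd $i$, both $\alpha_i$ and $\beta_i$ lie in the
$D$-neighbourhood of one left coset of one of the $P_j$.}
\end{enumerate}

\subsection{Free subgroups}

The Euler characteristic argument in the next proof is standard. A more
general estimate, for actions on real trees, is due to Gaboriau and Levitt
\cite{GL}.

\begin{prop}\label{rank}
Let $L\supset F$ be as in \textup{(B)}, and let $H$ be a free subgroup of
finite rank in $L$. Then $\rk(H\cap F)\le\rk H$.
\end{prop}

\begin{proof}
By (B) and induction, it is enough to prove that $\rk(H\cap G_i)\le\rk H$ for
a free subgroup $H$ of finite rank in $G_{i+1}$.

The group $H$ acts on the Bass--Serre tree of the amalgam $G_{i+1}$, and
$H\cap G_i$ is the stabilizer $H_v$ of a vertex $v$. We may assume that
$H_v\ne1$. Edge stabilizers in $H$ are abelian, hence trivial or infinite
cyclic. Since $H$ is finitely generated, there is an invariant subtree which
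contains $v$ and has finite quotient. So $H$ is the fundamental group of a
finite graph of groups in which $H_v$ is a vertex group. As $H$ and the edge
groups are finitely generated, so are the vertex groups (see \cite{Co}).

Remove the edges with trivial group, and let $N$ be the fundamental group of
the component of $v$. It is a free factor of $H$. In this component all edge
groups are infinite cyclic, and all vertex groups $H_u$ are nontrivial free
groups. Additivity of the Euler characteristic gives
$$\rk N-1=\sum_u(\rk H_u-1)\ge\rk H_v-1.$$
Thus $\rk H_v\le\rk N\le\rk H$.
\end{proof}

\section{Equalizers in free groups}

\subsection{Finite generation}

In this section $G$ is a free group of finite rank.

\begin{prop}\label{inj}
Let $f,g:G\to F$ be distinct homomorphisms such that $E=\Eq(f,g)$ is finitely
generated. Then $f$ is injective on $E$.
\end{prop}

\begin{proof}
The subgroup $E\cap\Ker f=\Ker f\cap\Ker g$ is normal in $G$. A finitely
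generated subgroup of a free group which contains a nontrivial normal subgroup
has finite index \cite{KS}. So if $E\cap\Ker f\ne1$, then every $w\in G$
satisfies $f(w)^n=g(w)^n$ for some $n\ge1$. Roots in $F$ are unique, and
therefore $f=g$.
\end{proof}

\begin{thm}\label{fg}
Let $A$ be any set of pairs of homomorphisms from $G$ to free groups, and
suppose that $\Eq(f,g)$ is finitely generated for every $(f,g)\in A$. Then
$\Eq(A)$ is finitely generated.
\end{thm}

\begin{proof}
The two images of a pair generate a free group of finite rank, so we may take
$F$ as the target of every pair. Discard the pairs with $f=g$. If nothing
remains, then $\Eq(A)=G$. Otherwise, by Proposition \ref{dec} and Howson's
theorem in $G$, we may assume that $A$ is irreducible.

Let $(\eta,\theta)$ be the generic pair. Choose $\mu=(f,g)\in A$ and put
$E=\Eq(f,g)$. By Proposition \ref{inj}, the homomorphism $f=r_\mu\eta$ is
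injective on $E$. Hence $\eta$ is injective on $E$. We claim that
\begin{equation}\label{meet}
\eta(\Eq(A))=\eta(E)\cap\theta(E).
\end{equation}
The left side is contained in the right side, because
$\Eq(A)=\Eq(\eta,\theta)\subset E$. Conversely, let $\eta(u)=\theta(v)$ with
$u,v\in E$. Applying $r_\mu$ gives $f(u)=g(v)=f(v)$. Hence $u=v$, and
$u\in\Eq(A)$ by \eqref{gen}.

The subgroups $\eta(E)$ and $\theta(E)$ of the limit group $L(A)$ are finitely
generated. By (A), so is their intersection. By \eqref{meet}, this intersection
is isomorphic to $\Eq(A)$.
\end{proof}

\begin{cor}\label{set}
If a set $S$ of homomorphisms from $G$ to a free group has an injective member,
then $\Eq(S)$ is finitely generated.
\end{cor}

\begin{proof}
Let $f_0\in S$ be injective. Then $\Eq(S)=\bigcap_{f\in S}\Eq(f_0,f)$, and each
term is finitely generated by \cite{GT}.
\end{proof}

\subsection{The rank}

\begin{defn}[\cite{DV}]
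A subgroup $U$ of a free group $V$ is \emph{inert} in $V$ if
$\rk(H\cap U)\le\rk H$ for every finitely generated subgroup $H$ of $V$.
\end{defn}

\begin{thm}\label{inert}
Let $S\subset\Hom(G,F)$ have an injective member. Then there is a finite subset
$S_0\subset S$ such that, for every finite $S_1$ with $S_0\subset S_1\subset S$,
the subgroup $\Eq(S)$ is inert in $\Eq(S_1)$ and
$$\rk\Eq(S)\le\rk\Eq(S_1)<\infty.$$
\end{thm}

\begin{proof}
Identify $f\in S$ with the point of $\Hom(G*F,F)$ which equals $f$ on $G$ and
is the identity on $F$. Write $S=A_1\cup\dots\cup A_m$ with irreducible $A_t$.
The group $L_t=L(A_t)$ contains $F$, and the maps $r_f$, $f\in A_t$, are
retractions onto $F$. So $L_t$ satisfies the hypothesis of (B). Let
$\eta_t:G\to L_t$ be the natural homomorphism. For $w\in G$ and $c\in F$, the
equality $\eta_t(w)=c$ means that $f(w)=c$ for all $f\in A_t$. Thus the members
of $A_t$ agree on $w$ if and only if $\eta_t(w)\in F$.

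Let $S_0$ consist of an injective $f_0\in S$ and of one member $f_t$ of each
$A_t$. For $S_0\subset S_1\subset S$ we obtain
$$\Eq(S)=\Eq(S_1)\cap\eta_1^{-1}(F)\cap\dots\cap\eta_m^{-1}(F).$$
On $\Eq(S_1)$ we have $r_{f_t}\eta_t=f_t=f_0$. Hence every $\eta_t$ is
injective on $\Eq(S_1)$.

Take a finitely generated subgroup $H=H_0$ of $\Eq(S_1)$, and put
$H_t=H_{t-1}\cap\eta_t^{-1}(F)$. Then
$$\eta_t(H_{t-1})\cong H_{t-1},\qquad\eta_t(H_{t-1})\cap F\cong H_t.$$
Proposition \ref{rank} gives successively $\rk H_t\le\rk H_{t-1}$. Since
$H_m=H\cap\Eq(S)$, inertia follows.

For finite $S_1$, the group $\Eq(S_1)$ is finitely generated by \cite{GT} and
\cite{Ho}. Taking $H=\Eq(S_1)$ gives the inequality of ranks.
\end{proof}

This is a second proof of Corollary \ref{set}, which uses (B) in place of (A).

\section{Equality sets in free monoids}

\subsection{Overflows}

Let $X$ be a finite alphabet. For morphisms $f,g$ from $X^*$ to a monoid put
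$$\eq(f,g)=\{w\in X^*\mid f(w)=g(w)\}.$$
For a set $A$ of such pairs, $\eq(A)$ denotes the intersection of these
languages. If the target is a free monoid, $\eq(f,g)$ is called an
\emph{equality set}. By coding the letters we may then assume that the target
is $\{a,b\}^*\subset F$. The pair extends to a pair of homomorphisms $G\to F$,
where $G$ is the free group on $X$, so Section 1 applies.

\begin{defn}
Let $\varphi,\psi$ be morphisms from $X^*$ to a group. The \emph{overflows} of
$(\varphi,\psi)$ on a language $R$ are the elements $\varphi(p)^{-1}\psi(p)$,
where $p$ runs over the prefixes of the words of $R$.
\end{defn}

The connection between overflows and regularity is classical; see \cite{Sa}.

\begin{prop}\label{over}
Let $\varphi,\psi$ be morphisms from $X^*$ to a group, and let $R$ be a regular
language.
\begin{enumerate}
\item[1)] If $R\subset\eq(\varphi,\psi)$, then $(\varphi,\psi)$ has finitely
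many overflows on $R$.
\item[2)] If $(\varphi,\psi)$ has finitely many overflows on
$R\cap\eq(\varphi,\psi)$, then this intersection is regular.
\end{enumerate}
\end{prop}

\begin{proof}
1) If $pq\in R$, then $\varphi(p)^{-1}\psi(p)=\varphi(q)\psi(q)^{-1}$. So the
overflow at $p$ is determined by the nonempty language $\{q\mid pq\in R\}$.
There are finitely many such languages.

2) Take the overflows in question, together with $1$, as the states of a finite
automaton. A letter $x$ leads from $\delta$ to $\varphi(x)^{-1}\delta\psi(x)$
whenever the latter element is a state. The state $1$ is initial and final. The
accepted language $T$ satisfies
$R\cap\eq(\varphi,\psi)\subset T\subset\eq(\varphi,\psi)$. Hence
$R\cap\eq(\varphi,\psi)=R\cap T$ is regular.
\end{proof}

\subsection{Regularity}

\begin{thm}\label{reg}
Let $A$ be any set of pairs of morphisms from $X^*$ to free monoids. There is a
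finite subset $B\subset A$ such that $R\cap\eq(A)$ is regular for every regular
language $R\subset\eq(B)$.
\end{thm}

\begin{proof}
If the assertion holds for finitely many sets $A_i$, with subsets $B_i$, then
it holds for their union, with $B=\bigcup B_i$. Divide $A$ according to the set
of letters erased by $f$ and the set of letters erased by $g$, and then apply
Proposition \ref{dec}. We may thus assume that $A$ is irreducible and that these
two sets of letters are the same for all $(f,g)\in A$. Let $L=L(A)$, and let
$(\eta,\theta)$ be the generic pair. By \eqref{gen}, $\eq(A)=\eq(\eta,\theta)$.

\emph{The choice of $B$.} Take $P_1,\dots,P_s$ from (C), and put $P_0=1$. Since
$F$ is torsion-free, an intersection of $P_j$ with kernels of maps $r_\mu$ is a
direct summand of $P_j$. If this summand is nontrivial, some further $r_\mu$ is
nontrivial on it, and intersecting with $\Ker r_\mu$ lowers its rank. Hence
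there is a finite nonempty $B\subset A$ such that
$$\rho=(r_\mu)_{\mu\in B}:L\to F^B$$
is injective on every $P_j$. Then $\rho$ is also injective on every set
$cP_jc'$ with $c,c'\in L$.

\emph{Heights.} Fix $\mu=(f,g)\in B$. Let $\hgt:L\to\mathbb Z$ be the
composition of $r_\mu$ with the homomorphism $F\to\mathbb Z$ which sends $a$
and $b$ to $1$. For $p\in X^*$ we have
$$\hgt\eta(p)=|f(p)|,\qquad\hgt\theta(p)=|g(p)|.$$
Let $\Sigma$ be the set of nontrivial elements of $\eta(X)\cup\theta(X)$. It
generates $L$; denote the word metric by $d$. A letter erased by $f$ is erased
by the first member of every pair in $A$, so its image under $\eta$ is trivial.
The same holds for $g$ and $\theta$. Therefore, for some $K\ge1$, all elements
of $\Sigma$ have height between $1$ and $K$. In particular, $\hgt$ is
$K$-Lipschitz.

Call a path \emph{ascending} if its label is a positive word in $\Sigma$. If
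two vertices $y,z$ of an ascending path are $n$ edges apart along it, then
\begin{equation}\label{asc}
d(y,z)\le n\le|\hgt y-\hgt z|\le K\,d(y,z).
\end{equation}
So ascending paths are $K$-quasigeodesic. Let $D$ be the constant from (C).

\emph{The overflows of the generic pair.} Let $R\subset\eq(B)$ be regular. By
Proposition \ref{over}, every pair from $B$ has finitely many overflows on $R$.
Hence there are a finite set $\Phi\subset F^B$ and a number $M$ such that
\begin{equation}\label{fin}
\rho\bigl(\eta(p)^{-1}\theta(p)\bigr)\in\Phi,\qquad
|\hgt\eta(p)-\hgt\theta(p)|\le M
\end{equation}
for all prefixes $p$ of words of $R$.

Let $w\in R\cap\eq(\eta,\theta)$. The images of the prefixes of $w$ under
$\eta$ and under $\theta$, with repetitions deleted, form two ascending paths
$\alpha$ and $\beta$ from $1$ to $\eta(w)=\theta(w)$. Cut them as in (C). Take a
prefix $p$ of $w$, and let the vertex $x=\eta(p)$ lie on $\alpha_i$. We claim
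that there are a vertex $y$ of $\beta_i$ and a left coset $Q$ of one of
$P_0,\dots,P_s$ such that
\begin{equation}\label{near}
d(x,Q)\le D,\qquad d(y,Q)\le D,\qquad|\hgt x-\hgt y|\le KD.
\end{equation}

For even $i$, take $Q=\{x\}$ and any vertex $y$ of $\beta_i$ with $d(x,y)\le D$.

For odd $i$, take the coset $Q$ given by (C). Let $y^-$ and $y^+$ be the first
and the last vertex of $\beta_i$. The vertex $y^-$ belongs to $\beta_{i-1}$. So
it is within $D$ of a vertex of $\alpha_{i-1}$, and the height of that vertex is
at most $\hgt x$. Thus $\hgt y^-\le\hgt x+KD$. In the same way $\beta_{i+1}$ and
$\alpha_{i+1}$ give $\hgt y^+\ge\hgt x-KD$. Let $y$ be the first vertex of
$\beta_i$ of height at least $\hgt x-KD$. Either $y=y^-$, or
$\hgt y<\hgt x-KD+K\le\hgt x$. In both cases \eqref{near} holds.

Both $y$ and $\theta(p)$ lie on $\beta$. By \eqref{asc}, \eqref{fin} and
\eqref{near},
$$d(y,\theta(p))\le|\hgt y-\hgt\theta(p)|\le KD+M.$$
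So $\eta(p)$ and $\theta(p)$ are both within $N=D+KD+M$ of $Q$. Consequently
the overflow $\eta(p)^{-1}\theta(p)$ lies in a set $cP_jc'$, where $c$ and $c'$
have length at most $N$. The number $N$ depends neither on $w$ nor on $p$, so
there are finitely many such sets. On each of them $\rho$ is injective, and by
\eqref{fin} each contains at most $|\Phi|$ overflows.

Thus $(\eta,\theta)$ has finitely many overflows on $R\cap\eq(\eta,\theta)$.
This language is regular by Proposition \ref{over}.
\end{proof}

\begin{cor}\label{int}
Every intersection of regular equality sets in $X^*$ is regular.
\end{cor}

\begin{proof}
Apply Theorem \ref{reg} to the regular language $R=\eq(B)$.
\end{proof}

Choffrut and Karhum\"aki \cite{CK} proved that the equality set of two
morphisms of bounded deciphering delay, read from left to right, is regular.
Together with Corollary \ref{int} this gives the following.

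\begin{cor}
Let $S$ be any set of morphisms $X^*\to Y^*$, each of bounded deciphering delay
from left to right. Then the words on which all members of $S$ agree form a
regular language.
\end{cor}

\section{Examples and problems}

\subsection{Examples}

\textbf{1.} Noetherianity of the target is not sufficient for Corollary
\ref{set}. The group $F\times\mathbb C^\times$ is linear, hence geometrically
noetherian \cite{BMR}. Let $e(w)$ be the exponent sum of $a$ in $w\in F$, and
consider the embeddings
$$f_n:F\to F\times\mathbb C^\times,\qquad
f_n(w)=\bigl(w,\exp(2\pi i\,e(w)/n)\bigr),\quad n\ge1.$$
Any finite number of them agree on a subgroup of finite index. The equalizer of
all of them is $\Ker e$, which has infinite rank.

\textbf{2.} In Section 3 one point of each irreducible set was enough. In
Theorem \ref{reg} it is not. Let $X=\{x,y\}$ and, for $n\ge1$, put
$$f_n(x)=g_n(y)=a^n,\qquad f_n(y)=g_n(x)=a.$$
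These pairs form an irreducible set $A$ with $L(A)\cong\mathbb Z^2$. Here
$\eq(f_1,g_1)=X^*$. But $\eq(A)$ consists of the words with equally many letters
$x$ and $y$, and is not regular. This is why $B$ was chosen to separate the
elements of the subgroups $P_j$.

\subsection{Problems}

Theorems \ref{inert} and \ref{reg} compare a family with a finite subfamily,
but they do not show that the two have the same equalizer.

\begin{prob}
Let $S\subset\Hom(G,F)$ have an injective member. Is $\Eq(S)=\Eq(S_0)$ for some
finite $S_0\subset S$? Is every intersection of regular equality sets equal to
a finite subintersection?
\end{prob}

The proof of Theorem \ref{fg} uses (A), whose analogue for hyperbolic groups is
false in general.

\begin{prob}
Let $A$ be a set of pairs of quasi-isometric embeddings, all of them
homomorphisms from one hyperbolic group to another. Is $\Eq(A)$ quasiconvex?
\end{prob}

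\end{document}
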